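\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Weak universality for fractional wave equations]{Weak universality for fractional nonlinear wave equations with $\alpha>\frac23$}
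\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two-dimensional fractional wave equations with a weak polynomial interaction of arbitrary degree converge to the Wick-ordered cubic equation for every fractional index $\alpha\in(\frac23,1)$. No positivity of the potential is assumed. For Gaussian data, the convergence holds as long as the limit exists. When the effective cubic coupling is defocusing, it is global in time for Gibbs data in the whole range, and for Gaussian data if $\alpha>\frac34$. This improves a theorem of Sun, Tzvetkov and Xu, which requires $\alpha>\frac89$ and a positive averaged potential. At $\alpha=\frac23$ a second divergent mass appears in the expansion of the solution. The main new step is a pathwise $L^\infty$ bound on the nonlinear remainder that uses no invariant measure.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
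\tableofcontents

\section{Introduction}

\subsection{From microscopic to macroscopic wave dynamics}

This article concerns the large-scale behaviour of the equation
\[
\partial_t^2\tilde u+|\nabla|^{2\alpha}\tilde u+N^{2-4\alpha}\,\widetilde\Pi_NV'(\tilde u)=0
\]
on the two-dimensional torus of side $2\pi N$. Here $V$ is an even polynomial of degree $2m\ge4$, and $\widetilde\Pi_N$ keeps the wave vectors of length at most one. Put $\beta=1-\alpha$. The rescaled field $u_N(t,x)=N^{\beta}\tilde u(N^\alpha t,Nx)$ lives on $\T^2=(\R/2\pi\Z)^2$ and solves
\begin{equation}\label{eq:uN}
\partial_t^2u_N+|\nabla|^{2\alpha}u_N+\Pi_NV_N'(u_N)=0,\qquad V_N(u)=N^{4\beta}V(N^{-\beta}u),
\end{equation}
where $\Pi_N$ is the sharp projection onto the frequencies $|k|\le N$. This model was introduced by Sun, Tzvetkov and Xu \cite{STX}. Weak universality is the statement that $u_N$ converges to the solution of a cubic equation which remembers $V$ only through two constants.

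\subsection{The macroscopic model}

Let $\omega_k=(1+|k|^{2\alpha})^{1/2}$, and let $\vec\mu$ be the law of
\begin{equation}\label{eq:data}
\vec\phi=(\phi,\phi')=\frac1{2\pi}\sum_{k\in\Z^2}\big(\omega_k^{-1}g_k,\;h_k\big)e^{ik\cdot x},
\end{equation}
where the $g_k,h_k$ are standard complex Gaussians, independent apart from the conditions that make $\vec\phi$ real. The variance of $\Pi_N\phi(x)$ is
\begin{equation}\label{eq:sigma}
\widetilde\sigma_N^2=\sigma^2N^{2\beta}+\mathrm{const}+O(N^{1-2\alpha}),\qquad \sigma^2=\frac1{4\pi^2}\int_{|\xi|\le1}|\xi|^{-2\alpha}\,d\xi;
\end{equation}
see \cite[Appendix D]{STX}. With $g$ a real standard Gaussian, the averaged potential is
\[
\jb{V}(x)=\E V(x+\sigma g)=\sum_{j=0}^m\overline a_jx^{2j}.
\]

\begin{assumption}\label{as:V}
$V$ is an even polynomial with $\jb V''(0)=0$.
\end{assumption}

Expanding in Hermite polynomials, we write
\begin{equation}\label{eq:FN}
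F_N(u):=V_N'(u)-u=c_{1,N}u+f_N(u),\qquad f_N(u)=\sum_{\substack{3\le j<2m\\ j\text{ odd}}}c_{j,N}N^{-(j-3)\beta}H_j(u;\widetilde\sigma_N^2).
\end{equation}
Here $c_{1,N}=N^{2\beta}\E V''(N^{-\beta}\widetilde\sigma_Ng)-1$, and $j!\,c_{j,N}=\E V^{(j+1)}(N^{-\beta}\widetilde\sigma_Ng)$ for $j\ge3$. By \eqref{eq:sigma} and Assumption \ref{as:V}, all these coefficients converge at a polynomial rate. In the notation of \cite[Proposition 1.4]{STX},
\[
c_{1,N}\to c_1:=2\lambda_0-1,\qquad c_{3,N}\to\lambda:=4\overline a_2 .
\]
We compare \eqref{eq:uN} with the truncated Wick-ordered cubic equation
\begin{equation}\label{eq:vN}
\partial_t^2v_N+|\nabla|^{2\alpha}v_N+2\lambda_0v_N+\lambda\Pi_N\big(v_N^3-3\widetilde\sigma_N^2v_N\big)=0 .
\end{equation}
It corresponds to $c_{1,N}=c_1$, $c_{3,N}=\lambda$ and $c_{j,N}=0$ for $j\ge5$.

\subsection{Wave dynamics}

Our first result is for Gaussian data. Negative times are covered by time reversal.

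\begin{thm}\label{thm:gauss}
Let $\alpha\in(\frac23,1)$ and $s<\alpha-1$, and let $V$ satisfy Assumption \ref{as:V}. Let $u_N$ and $v_N$ solve \eqref{eq:uN} and \eqref{eq:vN} with initial data $\Pi_N\vec\phi$, where $\vec\phi$ is given by \eqref{eq:data}. There are a random time $T_*\in(0,\infty]$ and a random $u\in C([0,T_*);H^s(\T^2))$, which depend on $V$ only through $(\lambda_0,\lambda)$, such that the following holds almost surely.
\begin{enumerate}
\item For every $T<T_*$, the solutions $u_N$ and $v_N$ exist on $[0,T]$ for all large $N$, and both converge to $u$ in $C([0,T];H^s(\T^2))$.
\item $T_*=\infty$ if $\lambda>0$ and $\alpha>\frac34$, and also if $\lambda=0$.
\end{enumerate}
\end{thm}

The time $T_*$ is the maximal existence time of the limiting cubic equation; see Proposition \ref{pr:cubic}.

\begin{rmk}
Theorem 1.5 of \cite{STX} gives global convergence for $\alpha>\frac89$, assuming that $\lambda>0$ and that
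\begin{equation}\label{eq:pos}
\jb V(x)>\jb V(0)\qquad\text{for all }x\ne0 .
\end{equation}
Condition \eqref{eq:pos} is almost necessary for the convergence of the Gibbs measures of \eqref{eq:uN} \cite[Proposition 1.12]{STX}. Theorem \ref{thm:gauss} shows that the dynamics does not need it. For $\alpha>\frac34$ we obtain global convergence when $\jb V(x)=x^4-3x^6+x^8$, and even when $\jb V(x)=x^4-x^6$, in which case \eqref{eq:uN} has no Gibbs measure.
\end{rmk}

\subsection{The Gibbs measures}

For $\lambda>0$, the Gibbs measure of \eqref{eq:vN} is
\[
\rho_N=\mathcal Z_N^{-1}e^{-R_N(\phi)}\vec\mu,\qquad R_N(\phi)=\int_{\T^2}\Big(\frac\lambda4H_4(\Pi_N\phi;\widetilde\sigma_N^2)+\frac{c_1}2H_2(\Pi_N\phi;\widetilde\sigma_N^2)\Big)dx .
\]
We call any weak limit point of $(\rho_N)$ a \emph{fractional $\Phi^4_2$ measure}. When $\alpha\le\frac34$, the variance of $R_N$ diverges and such a measure is expected to be singular with respect to $\vec\mu$. Our second result gives global convergence in the whole range.

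\begin{thm}\label{thm:gibbs}
Let $\alpha\in(\frac23,1)$ and $s<\alpha-1$, and let $V$ satisfy Assumption \ref{as:V} with $\lambda>0$. The sequence $(\rho_N)$ is tight on $H^s\times H^{s-\alpha}$. Let $\rho$ be any of its limit points. For $\rho$-almost every $\vec\psi$ and every $T>0$, the solutions $u_N$ and $v_N$ with data $\Pi_N\vec\psi$ exist on $[-T,T]$ for all large $N$. As $N\to\infty$ through all integers, they converge to the same limit in $C([-T,T];H^s(\T^2))$. If $\alpha>\frac34$, then $\vec\mu\ll\rho$.
\end{thm}

\begin{rmk}
The exponent $\frac23$ is where Wick ordering stops removing all divergences: for $\alpha\in(\frac12,\frac23]$, the term of order $\lambda^2$ in $v_N$ diverges (Proposition \ref{pr:threshold}). We do not prove that $v_N$ itself diverges in that range. For $\alpha\in(\frac23,\frac34]$ and $\lambda>0$, we leave open whether $T_*=\infty$ for Gaussian data, and we do not address the uniqueness of $\rho$. All three questions concern only the cubic equation.
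\end{rmk}

\subsection{Comparison with earlier work}

Weak universality goes back to Hairer and Quastel \cite{HQ} for the KPZ equation, and to Gubinelli, Koch and Oh \cite{GKO} for stochastic wave equations. For \eqref{eq:uN}, the best previous result that we know is that of \cite{STX}. For the cubic equation alone, Forcella and Pocovnicu \cite{FP} proved almost sure global well-posedness for $\alpha>\frac56$, and noted that multilinear smoothing should lower this exponent. On $\T^3$, weak universality of the damped stochastic model was proved by Liu, Tzvetkov and Wang \cite{LTW} for $\alpha>\frac98$, and by Liu \cite{Liu} in the singular regime $1<\alpha\le\frac98$.

The terms of high degree in \eqref{eq:FN} are small only while $|u_N|$ is not much larger than $N^\beta$. In \cite{STX,LTW,Liu} this information comes from the invariant measure of the high-degree model, following Bourgain and Bulut \cite{BB}. This is why those works need \eqref{eq:pos}; \cite{Liu} also uses a second positivity condition. We obtain the bound from the equation itself. The value of the solution at a point is the integral of the nonlinearity against the wave kernel. That kernel is deterministic, so we can absorb it into the random coefficients and estimate the products probabilistically (Proposition \ref{pr:test}). A Gibbs measure is then needed only for the cubic limit.

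The other ideas are adapted from earlier work. We expand around the linear solution as in \cite{Bo}, and use multilinear smoothing \cite{GKO2} and random tensor estimates \cite{DNY}, in the way they were applied to cubic waves on $\T^3$ in \cite{Br,OWZ,LTW}. The shift that describes $\rho_N$ is due to Barashkov and Gubinelli \cite{BG}. The globalisation is Bourgain's invariant measure argument, in the form used in \cite{BDNY,LTW}, where invariance gives a global bound on the nonlinear part of the solution.

\subsection{Notations and conventions}

Except in Appendix \ref{app:threshold}, we fix $\alpha\in(\frac23,1)$ and put
\[
\kappa=3\alpha-2=\alpha-2\beta>0 .
\]
We also fix an integer $T\ge1$. Space-time Lebesgue norms and integrals $\iint$ are over $[0,T]\times\T^2$. Implicit constants may depend on $\alpha,V,T$, but not on $N$. The letter $c$ is a small positive constant that may change from line to line, and $\eps>0$ is arbitrarily small. We write $a_N\preceq b_N$ if $a_N\le C_\eps N^\eps b_N$ for every $\eps>0$, where $C_\eps$ may be random but is almost surely finite.

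The operators $P_L$, $L=1,2,4,\dots$, are smooth radial Littlewood--Paley projections, supported in $L/2\le|k|\le2L$ for $L\ge2$. We put $\cC^s=B^s_{\infty,\infty}$ and $\cH^s=H^s\times H^{s-\alpha}$, with $\|h\|_{H^\alpha}=\|\omega h\|_{L^2}$, where $\omega$ is the multiplier with symbol $\omega_k$. Finally,
\[
S(t)\vec\phi=\cos(t\omega)\phi+\frac{\sin(t\omega)}{\omega}\phi',\qquad \cI F(t)=\int_0^t\frac{\sin((t-t')\omega)}\omega F(t')\,dt' ,
\]
and $G_N(t,x)$ is the convolution kernel of $\Pi_N\omega^{-1}\sin(t\omega)$.

\subsection{Organization of the article}

Section \ref{sec:prelim} collects the analytic and probabilistic tools. Section \ref{sec:stoch} estimates the random coefficients of the remainder equation. Section \ref{sec:dyn} proves convergence up to time $T_*$, and Section \ref{sec:gibbs} proves the global statements. The appendices contain the dispersive estimate, the lattice counting and the divergence at $\alpha\le\frac23$.

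\section{Preliminaries}\label{sec:prelim}

\subsection{Functional spaces and linear estimates}

For $b\ge0$ let
\[
\varpi_b(\tau,k)=\omega_k^{-1}\jb{|\tau|-\omega_k}^{-2b},\qquad \|f\|_{X^b}^2=\sum_k\int_\R\frac{|\widehat f(\tau,k)|^2}{\varpi_b(\tau,k)}\,d\tau .
\]
This is the Bourgain space of spatial regularity $\alpha/2$. We fix $b<\frac12$ so close to $\frac12$ that $1-2b\le\kappa/4$ and Lemma \ref{le:mult} below holds. Let $X$ be the space of $f\in X^b$ supported in $[0,T]\times\T^2$, let $X'$ be its dual, and let $Y=X^{1-b}\subset C_tH^{\alpha/2}$.

We use the following standard facts; see \cite[Section 2]{GTV}, applied to the two half-waves. For intervals $I\subset[0,T]$, multiplication by $\one_I$ is bounded from $X^b$ to $X$ uniformly in $I$, and is strongly continuous in the endpoints of $I$. On $[0,T]$, the function $w=S(t)\theta+\cI F$ has an extension satisfying
\begin{equation}\label{eq:lin1}
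\|w\|_Y+\|(w,\partial_tw)\|_{C([0,T];\cH^{\alpha/2})}\lesssim\|\theta\|_{\cH^{\alpha/2}}+\|F\|_{X'} .
\end{equation}
Moreover,
\begin{equation}\label{eq:lin2}
\|\one_I\cI(\one_IF)\|_X\lesssim|I|^{1-2b}\|F\|_{X'} .
\end{equation}

The next lemma is proved in Appendix \ref{app:disp}.

\begin{lem}\label{le:disp}
Uniformly in $L$, $N$ and $|t|\le T$, the kernel of $P_L\Pi_N\omega^{-1}e^{it\omega}$ is $O(L^{2-\alpha}\jb{L^\alpha t}^{-1})$.
\end{lem}

The corresponding Strichartz estimate is $\|e^{\pm it\omega}h\|_{L^4}\lesssim\|h\|_{H^{1/2-\alpha/4}}$; see \cite[Proposition 2.3]{STX}. Since $\frac12-\frac\alpha4=\frac\alpha2-\frac\kappa4$, it gives
\begin{equation}\label{eq:str}
\|P_Lf\|_{L^4}\lesssim_{b'}L^{-\kappa/4}\|f\|_{X^{b'}}\qquad\text{for every }b'>\tfrac12 .
\end{equation}

\subsection{Nonlinear estimates}

For $1\le l\le4$, let $\|A\|_{\cM_l}$ be the norm of the $l$-linear form $\iint Af_1\cdots f_l$ on $X$. Let $\cM_l$ be the closure of the smooth functions in the space of bounded $l$-linear forms. Thus $\cM_1=X'$. Since $\one_{[0,T]}\in X$, we have $\|A\|_{\cM_l}\lesssim\|A\|_{\cM_{l+1}}$. If $A\in\cM_{l+1}$ and $w\in X$, then $Aw^l$ is an element of $X'$, and $\one_IAw^l=\one_IA(\one_Iw)^l$ by approximation.

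\begin{lem}\label{le:mult}
If $b$ is close enough to $\frac12$, then $X\subset L^4$, and there are $\eta>0$ and $p\in(2,\infty)$ such that
\begin{gather}
\|A\|_{\cM_4}\lesssim\|A\|_{L^p_t\cC^{-\eta}}\lesssim\|A\|_{L^p},\label{eq:M4}\\
\Big|\iint Af_1f_2f_3\Big|\lesssim\|A\|_{L^p_t\cC^{-\beta-\eta}}\sum_{i=1}^3\|f_i\|_X\prod_{j\ne i}\|f_j\|_{L^4}.\label{eq:M3}
\end{gather}
\end{lem}

\begin{proof}
The Sobolev and Bernstein inequalities give $\|P_Lf\|_{L^6}\lesssim L\|f\|_{X^{1/3}}$. Interpolate this with \eqref{eq:str}, putting a small weight on the $L^6$ bound and then taking $b'$ close to $\frac12$. This yields $q>4$, $b<\frac12$ and $\eta>0$ with $\|P_Lf\|_{L^q}\lesssim L^{-2\eta}\|f\|_X$. We also have $\|P_Lf\|_{L^2}\lesssim L^{-\alpha/2}\|f\|_X$ and $\frac\alpha2>\beta$. After decreasing $\eta$, a second interpolation gives $\|P_Lf\|_{L^r}\lesssim L^{-\beta-2\eta}\|f\|_X$ for some $r>2$.

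In $\iint(P_LA)f_1\cdots f_l$, at least one $f_i$ has frequency $\gtrsim L$. For $l=4$ we put all $f_j$ in $L^q$. For $l=3$ we put that factor in $L^r$ and the others in $L^4$. Both estimates follow from H\"older's inequality with $p$ large and summation in $L$.
\end{proof}

The same observation on frequencies shows that, for $s>0$ and $h$ on $\T^2$,
\begin{equation}\label{eq:powers}
\|P_M(h^2)\|_{L^1}\lesssim M^{-s}\|h\|_{H^s}\|h\|_{L^2},\qquad \|P_M(h^3)\|_{L^1}\lesssim M^{-s}\|h\|_{H^s}\|h\|_{L^4}^2 .
\end{equation}

\subsection{Convolution inequalities}

On $\Z^2$ we have the elementary bound
\begin{equation}\label{eq:C1}
\jb\cdot^{-a}*\jb\cdot^{-a'}\lesssim\jb\cdot^{2-a-a'}\qquad(a,a'<2<a+a').
\end{equation}
Put $\fp_N(n)=N^{-2\beta}\omega_n^{-2}\one_{|n|\le N}$. Then
\begin{equation}\label{eq:C2}
\fp_N*\jb\cdot^{-a}\lesssim N^{-\delta}\jb\cdot^{\delta-a}\qquad\big(0<a<2,\ \ 0\le\delta<\min(a,2\beta)\big).
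\end{equation}
For $\delta>0$ this follows from $\fp_N\lesssim N^{-\delta}\jb\cdot^{\delta-2}$ and \eqref{eq:C1}. For $\delta=0$, split $\sum_n\fp_N(n)\jb{k-n}^{-a}$ at $|k-n|=|k|/2$, and use $\sum\fp_N\lesssim1$ and $\fp_N\lesssim\jb\cdot^{-2}$.

Define two measures on $\R\times\Z^2$ by
\[
\fs=\sum_{n,\pm}\omega_n^{-2}\delta_{(\pm\omega_n,n)},\qquad \mathfrak t=\sum_{n,\pm}\omega_n^{-1}\delta_{(\pm\omega_n,n)} .
\]
Let $\fs_N$ and $\fs^R$ be the restrictions of $\fs$ to $|n|\le N$ and to $\jb n\ge R$, so that $\fs^1=\fs$. For a measure $\mathfrak a$, write $[\mathfrak a](\tau,k)=\mathfrak a([\tau-1,\tau+1]\times\{k\})$. All the lattice counting we need is in the next lemma, proved in Appendix \ref{app:count}.

\begin{lem}\label{le:count}
For $R\ge1$ and small $\delta\ge0$,
\[
[\fs*\fs^R](\tau,k)\lesssim R^{-\alpha\delta}(\omega_k+|\tau|)^{-2+\delta},\qquad [\fs*\mathfrak t](\tau,k)\lesssim\omega_k^{-1}+\jb\tau^{-1}.
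\]
\end{lem}

\begin{lem}\label{le:dens}
At every point $(\tau,k)$ we have
\begin{gather}
\varpi_b*\fs^R+\varpi_b*\fs*\fs^R\lesssim R^{-c}\jb k^{-\kappa/2},\qquad \varpi_b*\fs_N^{*a}\lesssim N^{2(a-2)\beta-c}\quad(a\ge3),\label{eq:dX}\\
\varpi_{1-b}*\fs\lesssim\omega_k^{-1}+\jb\tau^{-1},\qquad \varpi_{1-b}*\fs_N^{*a}\lesssim N^{2(a-2)\beta}\jb k^{-\kappa}\quad(a\ge2),\label{eq:dY}\\
\int_\R\varpi_{1-b}*\fs_N^{*a}(\tau,k)\,d\tau\lesssim N^{2(a-1)\beta}\jb k^{-\kappa}\quad(a\ge1).\label{eq:dY2}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{eq:C1}, $\sum_n\omega_{k-n}^{-1}\omega_n^{-2+\delta}\lesssim\jb k^{-\kappa+\alpha\delta}$ for $0\le\delta\le\kappa/2$. This gives the bound on $\varpi_b*\fs^R$, and \eqref{eq:dY2} for $a=1$. For two factors of $\fs$, we first integrate in the time frequency using Lemma \ref{le:count} and
\[
\int\frac{\jb{\tau'-\tau}^{-2b}\,d\tau'}{(\omega_n+|\tau'|)^{2-\delta}}\lesssim\omega_n^{-2+\delta+(1-2b)},\qquad \int\frac{\jb{\tau'-\tau}^{-2(1-b)}\,d\tau'}{(\omega_n+|\tau'|)^{2}}\lesssim\omega_n^{-2}.
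\]
We then apply the same sum. Each further factor $\fs_N$ acts on these bounds by convolution with $N^{2\beta}\fp_N$, and \eqref{eq:C2} applies. Finally, $\varpi_{1-b}$ is bounded by the convolution in $\tau$ of $\mathfrak t$ with $\jb\tau^{-2(1-b)}$. Hence the second part of Lemma \ref{le:count} gives the first bound in \eqref{eq:dY}.
\end{proof}

\subsection{Wick products}

Let $z=S(t)\vec\phi$, $z_N=\Pi_Nz$ and $W_a=H_a(z_N;\widetilde\sigma_N^2)$. The Gaussian field $z_N$ is stationary in $(t,x)$, with covariance
\[
C_N(t,x)=\frac1{4\pi^2}\sum_{|n|\le N}\omega_n^{-2}\cos(t\omega_n)e^{in\cdot x}.
\]
Note that $G_N=-\partial_tC_N$, and that the spectral measure of $W_a$ is a constant times $\fs_N^{*a}$.

For $y=(t,x)$, let $D_y$ be the Gaussian directional derivative defined by $D_y\xi=\E[\xi\,z_N(y)]$ for $\xi$ in the first chaos. Write $\diamond$ for the Wick product. For a Gaussian polynomial $B$, the product formula reads
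\begin{equation}\label{eq:prod}
W_a(y)\,B=\sum_{r=0}^a\binom ar W_{a-r}(y)\diamond D_y^rB .
\end{equation}
Let $A,B$ be random fields that are Gaussian polynomials of bounded degree, and let $B'$ be an independent copy of $B$. Symmetrisation does not increase the norm of a chaos kernel, so for every Hilbert norm
\begin{equation}\label{eq:dec}
\E\|A\diamond B\|^2\lesssim\E\|AB'\|^2 .
\end{equation}

Let $\xi_N$ be Gaussian polynomials of bounded degree with values in a Banach space. We call $\xi_N$ \emph{negligible} if $\E\|\xi_N\|^2\lesssim N^{-c}$, and \emph{convergent} if $\xi_N-\xi$ obeys this bound for some $\xi$. For the latter it is enough to bound $\xi_{N'}-\xi_N$ for $N\le N'\le2N$. By hypercontractivity all moments of $\|\xi_N\|$ are comparable. This has four standard consequences.
\begin{itemize}
\item A convergent sequence converges almost surely.
\item A continuous product of convergent sequences is convergent. It is negligible if one factor is.
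\item For a spatially stationary field on $\T^2$, a bound in $H^s$ gives the same bound in $\cC^{s-\eps}$. A bound in $L^2$ gives the same bound on all moments at each point.
\item Suppose that $\xi_N$ depends on a parameter in a bounded subset of $\R^d$, with a Lipschitz constant that is $O(N^C)$ in every $L^q(\Omega)$. Then taking the supremum over the parameter costs a factor $N^\eps$ and an error $O(N^{-1})$, by a union bound over a fine grid.
\end{itemize}

\subsection{Random bilinear forms}

We use the iterated noncommutative Khintchine inequality of Haagerup and Pisier \cite{HP}, in the form given in \cite[Theorem 2.4]{BLNV}; it is a version of the random tensor estimate of \cite{DNY}. Let $M_{i_1\dots i_a}$, $1\le i_j\le d$, be matrices of size at most $d$, and let $g^{(j)}_i$ be independent standard Gaussians. Then
\begin{equation}\label{eq:nck}
\E\Big\|\sum g^{(1)}_{i_1}\cdots g^{(a)}_{i_a}M_{i_1\dots i_a}\Big\|\lesssim_a(\log2d)^{a/2}\max_{J\subset\{1,\dots,a\}}\|M^J\| .
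\end{equation}
Here $M^J$ is the matrix obtained by joining $(i_j)_{j\in J}$ to the row index and the other $i_j$ to the column index.

\begin{lem}\label{le:op}
Let $b'\in\{b,1-b\}$. Let $W$ be the Wick product of the projections of $z$ onto symmetric sets $E_1,\dots,E_a\subset\{|n|\le2N\}$, and let $\Gamma$ be a deterministic real function with $|\Gamma|\lesssim N$. For $J\subset\{1,\dots,a\}$, let $d_J$ be the convolution of $\varpi_{b'}$ with the restrictions of $\fs$ to $\R\times E_j$, $j\in J$. Let $\mathcal B_J$ be the set of $\Phi$ with $\sum_k\int|\widehat\Phi|^2d_J^{-1}\,d\tau\le1$. Then
\[
\E\sup_{\|f_i\|_{X^{b'}}\le1}\Big|\iint\Gamma Wf_1f_2\Big|\lesssim N^{-1}+(\log 2N)^{a/2}\max_J\sup_{\Phi\in\mathcal B_J,\,\Phi'\in\mathcal B_{J^c}}\Big|\iint\Gamma\Phi\Phi'\Big| .
\]
Moreover, every $\Phi\in\mathcal B_J$ satisfies
\begin{equation}\label{eq:Phi}
\|\Phi\|_{L^2_tH^s}^2\lesssim\sup_{\tau,k}\jb k^{2s}d_J,\qquad \|\Phi\|^2_{L^\infty_tH^s}\lesssim\sup_k\jb k^{2s}\int d_J\,d\tau .
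\end{equation}
\end{lem}

\begin{proof}
The space $X^{b'}$ embeds in $H^c(\R\times\T^2)$. Hence the singular values of the restriction map $X^{b'}\to L^2([0,T]\times\T^2)$ decay polynomially. Since $\E\|\Gamma W\|_{L^\infty}\lesssim N^C$, we may restrict $f_1,f_2$ to the span of the first $N^{C'}$ singular vectors, with an error $O(N^{-1})$.

Replace the $a$ factors of $W$ by the projections of independent copies $z^{(1)},\dots,z^{(a)}$ of $z$. The conditional expectation of this product given $a^{-1/2}\sum_jz^{(j)}$ is a copy of $a^{-a/2}W$. By Jensen's inequality we may therefore apply \eqref{eq:nck}.

The norm $\|M^J\|$ is unchanged by a unitary change of basis in each index $i_j$, so we may compute it with the plane waves $\omega_n^{-1}e^{i(n\cdot x\pm t\omega_n)}$. Up to a constant, it is at most the supremum of $|\iint\Gamma\Phi\Phi'|$ over functions of the following form. We have $\Phi=\sum_{\mathbf n}e_{\mathbf n}f_{\mathbf n}$ with $\sum\|f_{\mathbf n}\|_{X^{b'}}^2\le1$, where $e_{\mathbf n}$ runs over the products of one plane wave from each $E_j$, $j\in J$. The function $\Phi'$ is built in the same way from $J^c$. If $\zeta_{\mathbf n}$ is the space-time frequency of $e_{\mathbf n}$, the Cauchy--Schwarz inequality gives
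\[
|\widehat\Phi(\zeta)|^2\le d_J(\zeta)\sum_{\mathbf n}\frac{|\widehat{f_{\mathbf n}}|^2}{\varpi_{b'}}(\zeta-\zeta_{\mathbf n}).
\]
Thus $\Phi\in\mathcal B_J$, and likewise $\Phi'\in\mathcal B_{J^c}$. The bounds \eqref{eq:Phi} follow from Plancherel's theorem and the Cauchy--Schwarz inequality in $\tau$.
\end{proof}

\section{Stochastic estimates}\label{sec:stoch}

\subsection{Expansion}

We allow initial data $\Pi_N\vec\phi+\theta_N$, where $\theta_N=\Pi_N\theta_N$, and write
\[
u_N=z_N+Z_N+w_N,\qquad Z_N=-\Pi_N\cI f_N(z_N).
\]
Then \eqref{eq:uN} is equivalent to
\begin{equation}\label{eq:wN}
w_N=S(t)\theta_N-\Pi_N\cI\cN_N(w_N),\qquad \cN_N(w)=\sum_{l=0}^{2m-1}A_{l,N}w^l,
\end{equation}
where
\[
A_{0,N}=F_N(z_N+Z_N)-f_N(z_N),\qquad A_{l,N}=\tfrac1{l!}F_N^{(l)}(z_N+Z_N)\quad(l\ge1).
\]

\begin{prop}\label{pr:coeff}
The sequence $Z_N$ is convergent in $C([0,T];L^2)$. The sequences $A_{0,N},\dots,A_{3,N}$ are convergent in
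\[
\cM_1,\qquad\cM_2,\qquad L^p_t\cC^{-\beta-\eta},\qquad L^p_t\cC^{-\eta},
\]
respectively. The limits $Z$, $A_0$, $A_1$, $A_2=3\lambda(z+Z)$ and $A_3=\lambda$ depend on $V$ only through $(c_1,\lambda)$. Moreover, $\|A_{l,N}\|_{L^\infty}\preceq N^{-(l-3)\beta}$ for $l\ge3$.
\end{prop}

The proof rests on two lemmas. The first treats Wick powers, and the second treats their contractions with $Z_N$.

\begin{lem}\label{le:wick}
The following hold uniformly in $t$ and in the deterministic function $h$.
\begin{enumerate}
\item If $\|h\|_{L^2(\T^2)}\le1$, then $N^{-(a-1)\beta}hW_a(t)$ is convergent in $H^{-\beta-\eps}$ for $a=1$, and negligible there for $a\ge2$. Also, $N^{-a\beta}W_a(t)$ is negligible in $H^{-\eps}$ for $a\ge1$.
\item If $\|h\|_{L^2_{t,x}}\le1$, then $N^{-(a-2)\beta}hW_a$ is convergent in $X'$ for $a=2$, and negligible there for $a\ge3$.
\item $N^{-(a-2)\beta}W_a$ is convergent in $\cM_2$ for $a=2$, and negligible there for $a\ge3$.
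\end{enumerate}
\end{lem}

\begin{proof}
(1) By stationarity, the second moment of the first norm is bounded by the supremum of $\jb\cdot^{-2\beta-2\eps}*\omega^{-2}*\fp_N^{*(a-1)}$. We apply \eqref{eq:C1} and \eqref{eq:C2}. For the increments of $W_1$, the factor $\omega_n^{-2}$ is replaced by $\one_{|n|>N}\omega_n^{-2}\le N^{-\eps}\jb n^{\eps}\omega_n^{-2}$. The last claim is \eqref{eq:C2} evaluated at the origin.

(2) We have $\E\|hW_a\|_{X'}^2\lesssim\sup\varpi_b*\fs_N^{*a}$. The increment of $W_2$ between $N$ and $N'$ has spectral measure $\lesssim\fs*\fs^N$. Both claims follow from \eqref{eq:dX}.

(3) Apply Lemma \ref{le:op} with $\Gamma=1$ and $b'=b$, and use $|\iint\Phi\Phi'|^2\lesssim\sup d_J\cdot\sup d_{J^c}$. The increment of $W_2$ is $(z_{N'}-z_N)\diamond(z_{N'}+z_N)$. For it, \eqref{eq:dX} shows that both suprema are bounded and that one is $O(N^{-c})$. For $W_a$ with $a\ge3$, their product is $O(N^{2(a-2)\beta-c})$ if $J$ or $J^c$ is empty, and $O(N^{2(a-3)\beta})$ otherwise.
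\end{proof}

Define the spatially stationary fields
\[
Z_N^{[0]}=Z_N,\qquad Z_N^{[r]}(y)=N^{-(r-1)\beta}D_y^r\big(Z_N(y)\big)\quad(r\ge1).
\]

\begin{lem}\label{le:contr}
The following hold uniformly in $t\in[0,T]$.
\begin{enumerate}
\item $Z_N^{[0]}(t)$ and $Z_N^{[1]}(t)$ are convergent in $H^{\kappa/2}$.
\item $Z_N^{[r]}(t)$ is negligible in $L^2$ for $r\ge2$.
\item $N^\beta Z_N^{[r]}(t)$ is convergent in $H^{-\beta}$ for $r=2$, and negligible there for even $r\ge4$.
\end{enumerate}
In each case, the contribution of the terms $j\ge5$ in \eqref{eq:FN} is negligible.
\end{lem}

\begin{proof}
The field $Z_N^{[r]}$ is a linear combination, with convergent coefficients, of the fields $N^{-(j-3)\beta-(r-1)_+\beta}U_{j,r}$. Here $j\ge\max(3,r)$ is odd and
\[
U_{j,r}(t)=\int_0^t(G_NC_N^r)(t')*W_{j-r}(t-t')\,dt' .
\]
We have
\begin{equation}\label{eq:U}
\E|\widehat{U_{j,r}}(t,k)|^2\lesssim\int|\gamma_r(t,\tau,k)|^2\,\fs_N^{*(j-r)}(d\tau,k),\qquad \gamma_r=\int_0^te^{-it'\tau}\,\widehat{G_NC_N^r}(t',k)\,dt' .
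\end{equation}

\noindent$\bullet$ \textbf{Step 1: The multipliers.} Direct integration gives $|\gamma_0|\lesssim\omega_k^{-1}\jb{|\tau|-\omega_k}^{-1}$. For $r=1$ we use the identity $G_NC_N=-\frac12\partial_t(C_N^2)$, which is the sine cancellation of \cite{GKO2,Br}. With Lemma \ref{le:count} it gives
\[
|\gamma_1|\lesssim\int\frac{|\tau'|}{\jb{\tau'-\tau}}\,\fs_N^{*2}(d\tau',k)\lesssim\int\frac{d\tau'}{\jb{\tau'-\tau}(\omega_k+|\tau'|)}\lesssim\jb k^{-\alpha+\eps}.
\]
Each further factor $C_N$ is a sum of plane waves. It convolves this bound, which is uniform in $\tau$, with $\omega_n^{-2}\one_{|n|\le N}$. By \eqref{eq:C1} and \eqref{eq:C2},
\[
|\gamma_2|\lesssim\jb k^{-\kappa+\eps},\qquad|\gamma_r|\lesssim N^{2(r-2)\beta-c}\jb k^{-\kappa/2}\quad(r\ge3).
\]

\noindent$\bullet$ \textbf{Step 2: The case $r\le1$.} By Lemma \ref{le:count} and \eqref{eq:C1}, both $\sup_\tau[\fs^{*3}](\tau,k)$ and $\fs^{*2}(\R\times\{k\})$ are $O(\jb k^{2-4\alpha})$. The remaining $j-3$ factors are handled by \eqref{eq:C2}. Since $2-6\alpha=-2-2\kappa$, we obtain
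\begin{equation}\label{eq:U01}
N^{-2(j-3)\beta}\,\E|\widehat{U_{j,r}}(t,k)|^2\lesssim\jb k^{-2-2\kappa+3\eps},
\end{equation}
with an extra factor $N^{-c}$ if $j\ge5$.

\noindent$\bullet$ \textbf{Step 3: The case $r\ge2$.} Now \eqref{eq:U} gives
\[
N^{-2(j+r-4)\beta}\,\E|\widehat{U_{j,r}}(t,k)|^2\lesssim\jb k^{-\kappa}\fp_N^{*(j-r)}(k),
\]
with an extra factor $N^{-c}$ if $r\ge3$. If $j>r$, the sum over $k$ is $O(N^{-c})$ by \eqref{eq:C2}. If $j=r$, then $r\ge3$. This proves (2). For even $r$ we have $j>r$, and multiplication by $N^{2\beta}$ turns one factor $\fp_N$ into $\omega^{-2}$. The sum against $\jb k^{-2\beta}$ is then bounded, and it is $O(N^{-c})$ unless $(j,r)=(3,2)$.

\noindent$\bullet$ \textbf{Step 4: Increments for $j=3$ and $r\le2$.} In the difference of the levels $N'$ and $N$, either $r=0$ and $|k|>N$, or one factor $\fs_N$ in the bounds above is replaced by $\fs^N$. For $\gamma_1$ this uses $0\le\fs_{N'}^{*2}-\fs_N^{*2}\le2\,\fs*\fs^N$. By Lemma \ref{le:count}, or by $\one_{|n|>N}\le N^{-\eps}\jb n^\eps$, we gain $N^{-c}$ and lose $\jb k^{C\eps}$. All the sums over $k$ above have room for this loss.
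\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:coeff}]
The claim on $Z_N$ follows from Lemma \ref{le:contr}, taking the supremum in $t$ of the increments. Also $Z_N(t)$ is convergent in $\cC^{\kappa/4}$. Expand $A_{l,N}$ in powers of $Z_N$. The terms containing $c_{1,N}$ are $c_{1,N}(z_N+Z_N)$ in $A_{0,N}$ and $c_{1,N}$ in $A_{1,N}$, and they are convergent. The other terms are multiples of $f_N^{(i)}(z_N)Z_N^{i-l}$ with $i\ge\max(l,1)$. Here $f_N^{(i)}(z_N)$ is a combination of the $N^{-(a+i-3)\beta}W_a$ with $a+i\ge3$ odd.

\emph{The case $i\ge3$.} We have $\|f_N^{(i)}(z_N)\|_{L^\infty}\preceq N^{-(i-3)\beta}$ and $\|Z_N\|_{L^\infty}\preceq1$, with the same bounds for moments. This gives the last claim of the proposition, and shows that the terms with $i\ge4$ are negligible in $L^\infty$. By Lemma \ref{le:wick}(1), $f_N'''(z_N)-6\lambda$ is negligible in $\cC^{-\eps}$ uniformly in $t$. So is its product with any power of $Z_N$.

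\emph{The case $i=2$.} Let $e\in\{0,1,2\}$. By \eqref{eq:prod}, $N^{-(a-1)\beta}W_aZ_N^e$ is a combination of
\begin{equation}\label{eq:i2}
N^{-(a-1)\beta}W_a\diamond Z_N^e\qquad\text{and}\qquad N^{-(a-r)\beta}W_{a-r}\diamond B_r\quad(1\le r\le a),
\end{equation}
where $B_r(y)=N^{-(r-1)\beta}D_y^r(Z_N(y)^e)$. By the Leibniz rule, $B_r$ is a combination of $Z_N^{[r]}$, $Z_NZ_N^{[r]}$ and $N^{-\beta}Z_N^{[r_1]}Z_N^{[r-r_1]}$ with $0<r_1<r$. Hence it is convergent in $L^2$, and negligible if $r\ge2$. By \eqref{eq:dec} and Lemma \ref{le:wick}(1), all terms in \eqref{eq:i2} are convergent in $H^{-\beta-\eps}$ uniformly in $t$, and negligible if $a\ge3$. By stationarity the same is true in $L^p_t\cC^{-\beta-\eta}$. By \eqref{eq:M3}, this norm controls those of $\cM_1$ and $\cM_2$.

\emph{The case $i=1$.} The term $f_N'(z_N)$ of $A_{1,N}$ is covered by Lemma \ref{le:wick}(3). For $A_{0,N}$, formula \eqref{eq:prod} writes $N^{-(a-2)\beta}W_aZ_N$, with $a$ even, as a combination of
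\[
N^{-(a-2)\beta}W_a\diamond Z_N,\qquad N^{-(a-r-1)\beta}W_{a-r}\diamond Z_N^{[r]}\quad(0<r<a),\qquad N^\beta Z_N^{[a]} .
\]
The first is convergent in $X'$ by \eqref{eq:dec} and Lemma \ref{le:wick}(2). The others are convergent in $L^2_tH^{-\beta-\eps}\subset X'$ by \eqref{eq:dec} and Lemmas \ref{le:wick}(1) and \ref{le:contr}. All of them are negligible if $a\ge4$.

Every term involving some $c_{j,N}$ with $j\ge5$ was negligible, so the limits depend only on $c_1$ and $\lambda$.
\end{proof}

\subsection{Testing against the wave kernel}

For $L\le2N$ and $(t_0,x_0)\in[0,T]\times\T^2$, put
\[
\Gamma(t,x)=L^{-\beta}\one_{[0,t_0]}(t)\,(P_LG_N)(t_0-t,x_0-x),
\]
so that
\begin{equation}\label{eq:eval}
L^{-\beta}(P_L\Pi_N\cI F)(t_0,x_0)=\iint\Gamma F .
\end{equation}
We have $\|\Gamma(t)\|_{L^2}\lesssim1$, and Lemma \ref{le:disp} gives $\|\Gamma(t)\|_{L^\infty}\lesssim L\jb{L^\alpha(t_0-t)}^{-1}$. Hence, for $2\le r\le\infty$,
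\begin{equation}\label{eq:Gamma}
\|\Gamma\|_{L^1_tL^r_x}\lesssim L^{\beta(1-2/r)}\log2L,\qquad\|\Gamma\|_{L^2_tL^\infty_x}\lesssim L^{2\beta+\kappa/2},\qquad\|\Gamma\|_{L^4}\lesssim L^{\beta+\kappa/4}.
\end{equation}

\begin{prop}\label{pr:test}
Almost surely, uniformly in $L$, $(t_0,x_0)$, dyadic $M$ and $f_1,f_2\in Y$,
\begin{align*}
&\text{\upshape(a)}\ \ \Big|\iint\Gamma A_{0,N}\Big|\preceq1, &&\text{\upshape(b)}\ \ \|\Gamma A_{1,N}\|_{X'}\preceq1,\\
&\text{\upshape(c)}\ \ \Big|\iint\Gamma A_{2,N}f_1f_2\Big|\preceq\|f_1\|_Y\|f_2\|_Y, &&\text{\upshape(d)}\ \ \|P_M(\Gamma A_{3,N})\|_{L^1_tL^\infty_x}\preceq M^\beta .
\end{align*}
\end{prop}

\begin{proof}
Only $O(\log N)$ values of $L$ and $M$ matter. Since $G_N(0,\cdot)=0$, the map $(t_0,x_0)\mapsto\Gamma\in L^\infty$ is Lipschitz with constant $O(N^C)$. It therefore suffices to bound the expected norms for a fixed $\Gamma$, up to a factor $N^\eps$.

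\emph{Proof of} (a). By \eqref{eq:eval}, the integral is the value at $x_0$ of a stationary field. The $L^2(\Omega\times\T^2)$ norm of this field is bounded, by \eqref{eq:lin1} and Proposition \ref{pr:coeff}.

\emph{Proof of} (b). The term $\Gamma f_N'(z_N)$ is covered by Lemma \ref{le:wick}(2). Terms of $A_{1,N}$ with bounded pointwise moments give a bounded contribution in $L^2_{t,x}\subset X'$. By \eqref{eq:i2}, what remains is a combination of terms $N^{-(a-1)\beta}W_a\diamond B$, where $a\ge1$ and $B$ has bounded pointwise moments. For these we use \eqref{eq:dec} and Lemma \ref{le:wick}(1) with $h=\Gamma(t)B'(t)$.

\emph{Proof of} (c). We have $\|A_{2,N}-\frac12f_N''(z_N)\|_{L^\infty}\preceq1$, and this part is handled by $\Gamma\in L^2$ and $Y\subset L^4$. By Lemma \ref{le:op} with $b'=1-b$, it remains to prove that
\begin{equation}\label{eq:goal}
\Big|\iint\Gamma\Phi\Phi'\Big|\preceq N^{(a-1)\beta}\qquad\text{for odd }a,\ \Phi\in\mathcal B_J,\ \Phi'\in\mathcal B_{J^c}.
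\end{equation}
By symmetry we may assume $|J|>|J^c|$.

Let first $a\ge3$. Then $|J|\ge2$, and $\|\Phi\|_{L^2_tH^{\kappa/2}}\lesssim N^{(|J|-2)\beta}$ by \eqref{eq:dY} and \eqref{eq:Phi}. Since $\Gamma$ has frequency $L$, one of $\Phi,\Phi'$ has frequency $\gtrsim L$. If $J^c\ne\emptyset$, then $\|\Phi'\|_{L^\infty_tH^{\kappa/2}}\lesssim N^{(|J^c|-1)\beta}$ by \eqref{eq:dY2}, and the integral is
\[
\lesssim L^{-\kappa/2}\|\Gamma\|_{L^2_tL^\infty_x}N^{(a-3)\beta}\lesssim L^{2\beta}N^{(a-3)\beta}.
\]
If $J^c=\emptyset$, then $\|\Phi'\|_Y\le1$. By \eqref{eq:str} the integral is
\[
\lesssim L^{-\kappa/4}\|\Gamma\|_{L^4}N^{(a-2)\beta}\lesssim L^\beta N^{(a-2)\beta}.
\]
Both bounds imply \eqref{eq:goal}.

Now let $a=1$. Then $\|\Phi'\|_Y\le1$, and $\|\Phi\|_{L^\infty_tL^2_x}\lesssim1$ by \eqref{eq:dY2}. Fix a small constant $c_0$, and let $f$ be the projection of $\Phi'$ onto the spatial frequencies $\jb n\le c_0L$. The difference $\Phi'-f$ contributes $\lesssim\|\Gamma\|_{L^1_tL^\infty_x}L^{-\alpha/2}\lesssim1$. The function $\Gamma f$ has spatial frequencies of size $L$, so \eqref{eq:dY} gives
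\[
\Big|\iint\Gamma\Phi f\Big|^2\lesssim\int_\R\big(L^{-\alpha}+\jb\tau^{-1}\big)\sum_k|\widehat{\Gamma f}(\tau,k)|^2\,d\tau .
\]
The region $|\tau|\ge c_0L^\alpha$ contributes $\lesssim L^{-\alpha}\|\Gamma\|_{L^4}^2\|f\|_{L^4}^2\lesssim L^{-\kappa/2}$. It remains to show that the sum over $k$ is $O(1)$ for each $|\tau|\le c_0L^\alpha$.

Put $\tilde f=\one_{[0,t_0]}f$, so that $\|\tilde f\|_X\lesssim1$. On $[0,t_0]$, the function $\Gamma$ is a sum of the waves $e^{i(l\cdot x\pm t\omega_l)}$, $|l|\sim L$, with coefficients $O(L^{-1})$. We apply the Cauchy--Schwarz inequality in $n$, using $\sum_{|n|\le L}\omega_n^{-1}\lesssim L^{2-\alpha}$, and obtain
\[
\sum_k|\widehat{\Gamma f}(\tau,k)|^2\lesssim L^{-\alpha}\sum_n\omega_n\sum_{|l|\sim L,\,\pm}|\widehat{\tilde f}(\tau\mp\omega_l,n)|^2 .
\]
A unit interval contains $\omega_l$ for $O(L^{2-\alpha})$ values of $l$. At all the points in the sum, $|\tau\mp\omega_l|-\omega_n\gtrsim L^\alpha$. Since $\tilde f$ is supported in $[0,T]$, we also have $|\widehat{\tilde f}|^2\lesssim\jb\cdot^{-10}*_\tau|\widehat{\tilde f}|^2$. The right-hand side is therefore
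\[
\lesssim L^{-\alpha}L^{2-\alpha}L^{-2b\alpha}\|\tilde f\|_X^2\lesssim L^{-\kappa+(1-2b)\alpha}\le1 .
\]
This proves \eqref{eq:goal}.

\emph{Proof of} (d). If $M\gtrsim L$, use $\|A_{3,N}\|_{L^\infty}\preceq1$ and \eqref{eq:Gamma}. Let $M\ll L$. The difference $A_{3,N}-\frac16f_N'''(z_N)$ is $\preceq N^{-\beta}$ in $L^\infty$, so it contributes $\preceq1$. The constant term of $f_N'''(z_N)$ does not contribute. For $a\ge1$, only frequencies of $W_a$ of size $L$ contribute to $P_M(\Gamma W_a)$, and the kernel of $P_M$ has $L^2$ norm $O(M)$. Hence
\[
\E\big|P_M(\Gamma N^{-a\beta}W_a)(t,x)\big|^2\lesssim M^2\|\Gamma(t)\|_{L^\infty}^2\sup_{|k|\sim L}\fp_N^{*a}(k)\lesssim M^2L^{-2+\eps}\|\Gamma(t)\|_{L^\infty}^2 .
\]
Taking the supremum in $x$ and integrating in $t$ gives the bound $N^{C\eps}ML^{\beta-1}\le N^{C\eps}M^\beta$.
\end{proof}

\section{The wave dynamics}\label{sec:dyn}

This section is deterministic. We fix $\vec\phi\in\bigcap_{s<-\beta}\cH^s$ for which the almost sure conclusions of Propositions \ref{pr:coeff} and \ref{pr:test} hold for every integer $T$.

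\subsection{Well-posedness for the cubic equation}

The limiting equation is defined by $u=z+Z+w$ and
\begin{equation}\label{eq:w}
w=S(t)\theta-\cI\cN(w),\qquad\cN(w)=A_0+A_1w+A_2w^2+\lambda w^3 .
\end{equation}

\begin{prop}\label{pr:cubic}
For $\theta\in\cH^{\alpha/2}$, equation \eqref{eq:w} has a unique maximal solution $w$, defined on an interval $[0,T_*)$ with $T_*>0$, such that $\one_{[0,t]}w\in X^b$ for $t<T_*$. It satisfies $(w,\partial_tw)\in C([0,T_*);\cH^{\alpha/2})$. If $T_*<\infty$, then $\lambda\ne0$ and $w\notin L^4([0,T_*)\times\T^2)$.
\end{prop}

\begin{proof}
The map $\cN:X\to X'$ is a bounded polynomial map that is local in time. Let $\Lambda\ge2$ bound the norms $\|A_l\|_{\cM_{l+1}}$ and the $\cH^{\alpha/2}$ norm of the data at a time $t_0$. By \eqref{eq:lin1} and \eqref{eq:lin2}, the Duhamel map is a contraction on a ball of radius $C\Lambda$ in $X$, on any interval $[t_0,t_1]\subset[0,T]$ of length at most $\Lambda^{-C}$. This gives the maximal solution, and shows that $\|(w,\partial_tw)(t)\|_{\cH^{\alpha/2}}$ is unbounded if $T_*<T$.

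Suppose that $T_*<T$, and let $I=[t_0,t_1]$ with $t_1<T_*$. By Lemma \ref{le:mult},
\[
\|\one_I\cN(w)\|_{X'}\lesssim\big(1+\|\one_Iw\|_{L^4}\big)^2\big(1+\|\one_Iw\|_X\big),
\]
and the first factor is absent if $\lambda=0$. If that factor stays bounded, fix $t_0$ close to $T_*$. Then \eqref{eq:lin2} bounds $\|\one_Iw\|_X$ uniformly in $t_1$. By \eqref{eq:lin1}, $(w,\partial_tw)$ is bounded in $\cH^{\alpha/2}$, a contradiction.
\end{proof}

\subsection{Convergence of higher order systems}

We call $\theta\in\cH^{\alpha/2}$ \emph{admissible} if, for every $T$,
\[
\sup_LL^{-\beta}\|P_LS(t)\Pi_N\theta\|_{L^\infty([0,T]\times\T^2)}\preceq1 .
\]
By Bernstein's inequality, every $\theta\in\cH^\alpha$ is admissible.

\begin{prop}\label{pr:conv}
Let $\theta$ be admissible, let $\theta_N=\Pi_N\theta$, and let $T_1<T_*$. For large $N$ the solution $w_N$ of \eqref{eq:wN} exists on $[0,T_1]$, and it converges to $w$ in $C([0,T_1];H^{\alpha/2})\cap L^4([0,T_1]\times\T^2)$.
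\end{prop}

\begin{proof}
Take $T\ge T_1$ and a small $\delta>0$, depending on $\alpha$ and $m$. Put
\[
\Delta_N(t)=\sup_LL^{-\beta}\|P_Lw_N\|_{L^\infty([0,t]\times\T^2)} .
\]
Suppose that $w_N$ exists on $I=[0,t]\subset[0,T_1]$ and that
\begin{equation}\label{eq:boot}
\|\one_I(w_N-w)\|_X\le1,\qquad\Delta_N(t)\le N^\delta .
\end{equation}
We improve both bounds for large $N$, uniformly in $t$. All Lebesgue norms below are over $I$.

\noindent$\bullet$ \textbf{Step 1: The $X$ bound.} By \eqref{eq:boot} we have $|w_N|\lesssim N^{\beta+\delta}$. Hence
\begin{equation}\label{eq:rem}
\sum_{l\ge4}A_{l,N}w_N^l=B_Nw_N^3,\qquad|B_N|\preceq N^{-\beta+2m\delta}|w_N| .
\end{equation}
Interpolation with $\|w_N\|_{L^2}\lesssim1$ gives $\|B_N\|_{L^p}\preceq N^{-2\beta/p+(2m+1)\delta}$. This tends to zero if $\delta$ is small. By Lemma \ref{le:mult} and Proposition \ref{pr:coeff},
\begin{equation}\label{eq:close}
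\|\one_I(\cN_N(w_N)-\cN(w_N))\|_{X'}=o(1).
\end{equation}
Since $\Pi_N$ converges strongly to the identity, it follows that
\[
\one_I(w_N-w)=-\one_I\Pi_N\cI\big(\one_I(\cN(w_N)-\cN(w))\big)+o(1)\qquad\text{in }X .
\]
The map $\cN$ is Lipschitz on bounded sets. Cut $[0,T_1]$ into consecutive intervals $I_i$ of small length independent of $N$, and let $x_i=\|\one_{I\cap I_i}(w_N-w)\|_X$. By \eqref{eq:lin1} and \eqref{eq:lin2},
\[
x_i\le o(1)+C\sum_{i'<i}x_{i'}+\tfrac12x_i .
\]
Therefore $\|\one_I(w_N-w)\|_X=o(1)$. By \eqref{eq:lin1} and \eqref{eq:close}, $w_N-w=o(1)$ in $C(I;H^{\alpha/2})$, and $w_N|_I$ has an extension that is bounded in $Y$.

\noindent$\bullet$ \textbf{Step 2: The $L^\infty$ bound.} Since $\alpha>2\beta$, we can fix $q\in(4,8]$ with $q<2+\alpha/\beta$. Interpolation between $L^2$ and $L^\infty$ gives
\[
\|P_Lw_N\|_{L^\infty_tL^q_x}\lesssim L^{\beta-(\alpha+2\beta)/q}N^{\delta(1-2/q)} .
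\]
The power of $L$ is negative, so $\|w_N\|_{L^\infty_tL^q_x}\lesssim N^{\delta(1-2/q)}$. Also $\|w_N\|_{L^\infty_tL^3_x}\lesssim1$, because $H^{\alpha/2}\subset L^3$. Define $\vartheta\in(0,1)$ by $\frac14=\frac\vartheta3+\frac{1-\vartheta}q$. Then
\[
\|w_N\|_{L^\infty_tL^4_x}^2\lesssim N^{2\delta(1-\vartheta)(1-2/q)}=N^{\delta(1-2\vartheta/3)} .
\]

We now apply \eqref{eq:eval} to \eqref{eq:wN} at a point with $t_0\in I$. The linear term is $\preceq1$ by admissibility. The terms $l=0,1,2$ are $\preceq1$ by Proposition \ref{pr:test}(a)--(c) and Step 1. By Proposition \ref{pr:test}(d) and \eqref{eq:powers},
\[
\Big|\iint\Gamma A_{3,N}w_N^3\Big|\preceq\sum_MM^{\beta-\alpha/2}\|w_N\|_{L^\infty_tH^{\alpha/2}}\|w_N\|_{L^\infty_tL^4_x}^2\lesssim N^{\delta(1-2\vartheta/3)} .
\]
Finally, define $r\in[2,\infty)$ by $\frac1r+\frac4q=1$. By \eqref{eq:rem} and \eqref{eq:Gamma},
\[
\Big|\iint\Gamma B_Nw_N^3\Big|\preceq N^{-\beta+2m\delta}\|\Gamma\|_{L^1_tL^r_x}\|w_N\|^4_{L^\infty_tL^q_x}\preceq N^{-2\beta/r+(2m+4)\delta}\le1
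\]
if $\delta$ is small. Thus $\Delta_N(t)\preceq N^{\delta(1-2\vartheta/3)}$, and $\Delta_N(t)\le\frac12N^\delta$ for large $N$.

\noindent$\bullet$ \textbf{Step 3: Bootstrap.} Both quantities in \eqref{eq:boot} are continuous in $t$. For large $N$, the inequalities are strict at $t=0$. Equation \eqref{eq:uN} is a finite system of ordinary differential equations, and its solution continues as long as it is bounded. Hence \eqref{eq:boot} holds up to $t=T_1$, and Step 1 gives the convergence.
\end{proof}

\begin{rmk}\label{rm:cubic}
For the cubic equation \eqref{eq:vN} we have $B_N=0$, so Step 2 is not needed. In that case the conclusion holds for any $\theta_N\to\theta$ in $\cH^{\alpha/2}$ and any coefficients that converge in the spaces of Proposition \ref{pr:coeff}.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Take $\theta=0$ and $u=z+Z+w$. We have $z_N\to z$ in $C_tH^s$ and $Z_N\to Z$ in $C_tL^2$. Proposition \ref{pr:conv} applies to both \eqref{eq:uN} and \eqref{eq:vN}, with the same limit. This proves (1). The case $\lambda=0$ of (2) is in Proposition \ref{pr:cubic}. The case $\lambda>0$, $\alpha>\frac34$ is proved at the end of the next section.
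\end{proof}

\section{The Gibbs measure and global convergence}\label{sec:gibbs}

In this section $\lambda>0$. Unless stated otherwise, $F_N$, $f_N$, $Z_N$, $A_{l,N}$ and $w_N$ refer to the cubic equation \eqref{eq:vN}.

\subsection{A variational description of the Gibbs measure}

Let $(\vec\phi_r)_{0\le r\le1}$ be a Brownian motion such that $\vec\phi=\vec\phi_1$ has law $\vec\mu$. A \emph{drift} is a progressively measurable process $\dot\Theta_r$ with values in $\Pi_N\cH^\alpha$, and we put $\Theta=\int_0^1\dot\Theta_r\,dr$. We use F\"ollmer's theorem, as stated in \cite[Proposition 1 and Theorem 2]{Le}. For every drift, the relative entropy satisfies
\begin{equation}\label{eq:follmer}
\mathrm{Ent}\big(\mathrm{Law}(\vec\phi+\Theta)\,\big|\,\vec\mu\big)\le\frac12\E\int_0^1\|\dot\Theta_r\|_{\cH^\alpha}^2\,dr .
\end{equation}
Conversely, consider a measure of finite entropy whose density depends only on the modes $|k|\le N$. On a suitable filtered space, it is the law of $\vec\phi+\Theta$ for a drift that gives equality in \eqref{eq:follmer}.

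Write $\varphi_r=\Pi_N\phi_r$ and $\varphi=\varphi_1$. Following \cite{BG}, define
\[
\fZ_N=\lambda\,\omega^{-2}\Pi_N\int_0^1\varphi_r^{\diamond3}\,dr ,
\]
which we identify with the pair $(\fZ_N,0)$. By \eqref{eq:C1},
\begin{equation}\label{eq:static}
(\omega^{-2})^{*2}(k)\lesssim\jb k^{2-4\alpha},\qquad(\omega^{-2})^{*3}(k)\lesssim\jb k^{-2\kappa}.
\end{equation}
Hence $\E|\widehat{\fZ_N}(k)|^2\lesssim\jb k^{4-10\alpha}$. Treating increments as in Lemma \ref{le:contr}, we see that $\fZ_N$ is convergent in $\cC^{s'}$ for every $s'<5\alpha-3$. Note that $5\alpha-3>\frac\alpha2>\beta$. The limit $\fZ$ is a stationary field in the third chaos. Thus $P_LS(t)\Pi_N\fZ$ has bounded pointwise moments, and $\fZ$ is almost surely admissible.

\begin{lem}\label{le:coupling}
Let $E$ be a Borel set that depends only on the modes $|k|\le N$, with $\rho_N(E)>0$. On a suitable probability space there is a random $\vec\Upsilon\in\Pi_N\cH^\alpha$ such that $\vec\phi-\fZ_N+\vec\Upsilon$ has law $\rho_N(\,\cdot\,|E)$ and
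\[
\E\|\vec\Upsilon\|_{\cH^\alpha}^2\le C+4\log\frac1{\rho_N(E)} ,
\]
where $C$ is independent of $N$ and $E$.
\end{lem}

\begin{proof}
Put $\mathcal J(\Theta)=\E\big[R_N(\vec\phi+\Theta)+\frac12\int_0^1\|\dot\Theta_r\|^2_{\cH^\alpha}dr\big]$, where $R_N$ acts on the first component. Relative entropy with respect to $\rho_N$ is nonnegative, so \eqref{eq:follmer} gives $\mathcal J(-\fZ_N)+\log\mathcal Z_N\ge0$. For the optimal drift $\Theta$ of $\rho_N(\,\cdot\,|E)$ we therefore have
\[
\log\frac1{\rho_N(E)}=\mathcal J(\Theta)+\log\mathcal Z_N\ge\mathcal J(\Theta)-\mathcal J(-\fZ_N).
\]
Let $\vec\Upsilon=(\Upsilon,\Upsilon')=\Theta+\fZ_N$. It has moments of all orders, because $\vec\phi+\Theta$ has a bounded density with respect to $\vec\mu$. Since $\varphi_r^{\diamond3}$ is a martingale, the cross term in the energy of $\vec\Upsilon-\fZ_N$ equals $-\lambda\E\int\varphi^{\diamond3}\Upsilon$. It cancels the same term in the expansion of $R_N$, and we obtain
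\begin{equation}\label{eq:J}
\mathcal J(\Theta)-\mathcal J(-\fZ_N)=\E\Big[\int_{\T^2}\Big(Q_1\Upsilon+Q_2\Upsilon^2+Q_3\Upsilon^3+\frac\lambda4\Upsilon^4\Big)dx+\frac12\int_0^1\|\dot{\vec\Upsilon}_r\|^2_{\cH^\alpha}dr\Big],
\end{equation}
where
\begin{gather*}
Q_1=\lambda\big(-3\varphi^{\diamond2}\fZ_N+3\varphi\fZ_N^2-\fZ_N^3\big)+c_1(\varphi-\fZ_N),\\
Q_2=\tfrac{3\lambda}2\big(\varphi^{\diamond2}-2\varphi\fZ_N+\fZ_N^2\big)+\tfrac{c_1}2,\qquad Q_3=\lambda(\varphi-\fZ_N).
\end{gather*}

We claim that $Q_1,Q_2,Q_3$ have uniformly bounded moments in $H^{-\alpha}$, $\cC^{-2\beta-\eps}$ and $\cC^{-\beta-\eps}$, respectively. By \eqref{eq:static} and the regularity of $\fZ_N$, only $\varphi^{\diamond2}\fZ_N$ needs an argument. With $C_N=C_N(0,\cdot)$, formula \eqref{eq:prod} gives
\[
\varphi^{\diamond2}\fZ_N=\varphi^{\diamond2}\diamond\fZ_N+6\lambda\,\varphi\diamond\int_0^1r\,C_N^2*\varphi_r^{\diamond2}\,dr+6\lambda\int_0^1r^2\,C_N^3*\varphi_r\,dr .
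\]
For the first term we use \eqref{eq:dec} and $\E\|h\varphi^{\diamond2}\|_{H^{-\alpha}}^2\lesssim\|h\|_{L^2}^2\sup(\omega^{-2})^{*3}$. In the second, the integral is bounded in $L^2$, because $\sum\jb k^{3(2-4\alpha)}<\infty$; we then use \eqref{eq:dec} and Lemma \ref{le:wick}(1). The third is as regular as $\varphi$, since $\widehat{C_N^3}$ is bounded. This proves the claim.

By \eqref{eq:powers} and $2\beta<\alpha$, the first three integrals in \eqref{eq:J} are bounded by these norms of $Q_1,Q_2,Q_3$ times
\[
\|\Upsilon\|_{H^\alpha},\qquad\|\Upsilon\|_{H^\alpha}\|\Upsilon\|_{L^4},\qquad\|\Upsilon\|_{H^\alpha}^{1/2}\|\Upsilon\|_{L^4}^{5/2},
\]
respectively. Since $\frac12+\frac14<1$ and $\frac14+\frac58<1$, Young's inequality shows that \eqref{eq:J} is at least $\frac14\E\|\vec\Upsilon\|_{\cH^\alpha}^2-C$.
\end{proof}

\subsection{A global a priori bound}

By Liouville's theorem and conservation of energy, the flow of \eqref{eq:vN} preserves the image of $\rho_N$ under $\Pi_N$.

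\begin{lem}\label{le:global}
Let $v_N$ solve \eqref{eq:vN} with data $\Pi_N\vec\psi$. Then
\[
\lim_{K\to\infty}\sup_N\rho_N\big\{\vec\psi:\|v_N-S(t)\Pi_N\vec\psi\|_{L^4([0,T]\times\T^2)}>K\big\}=0 .
\]
\end{lem}

\begin{proof}
Let $\tau=T/n$ with $n$ a large integer. Let $E$ be the set of data for which
\[
\|\Pi_N\cI(\one_{[0,\tau]}F_N(v_N))\|_{L^4([0,T]\times\T^2)}>\tau^{-1}.
\]
If $\rho_N(E)>0$, apply Lemma \ref{le:coupling}. Put $\theta_N=\vec\Upsilon-\fZ_N$ and
\[
\Lambda=2+\|\theta_N\|_{\cH^{\alpha/2}}+\sum_{l\le3}\|A_{l,N}\|_{\cM_{l+1}}+\|\Pi_N\cI(\one_{[0,\tau]}f_N(z_N))\|_{L^4}.
\]
The bound on $\gamma_0$ in Lemma \ref{le:contr} holds for any interval of integration. By \eqref{eq:U01}, the last term therefore has bounded moments. Hence $\E\Lambda^2\lesssim1+\log(1/\rho_N(E))$.

On the other hand, $F_N(v_N)=f_N(z_N)+\cN_N(w_N)$. If $\Lambda\le\tau^{-c}$, the contraction argument of Proposition \ref{pr:cubic} gives $\|\one_{[0,\tau]}\cN_N(w_N)\|_{X'}\lesssim\Lambda^4$. For small $c$ and $\tau$, \eqref{eq:lin1} and \eqref{eq:str} then show that $\vec\phi+\theta_N\notin E$. But $\vec\phi+\theta_N\in E$ almost surely. Thus $\Lambda>\tau^{-c}$ almost surely, and $\rho_N(E)\lesssim\exp(-\tau^{-c})$.

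By invariance, outside a set of measure $n\rho_N(E)$ we have $(v_N,\partial_tv_N)(i\tau)\notin E$ for all $0\le i<n$. Splitting the Duhamel integral at the times $i\tau$ then gives $\|v_N-S(t)\Pi_N\vec\psi\|_{L^4}\le n\tau^{-1}$. Since $n\rho_N(E)\to0$ as $n\to\infty$, uniformly in $N$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gibbs}}\mbox{}

\noindent$\bullet$ \textbf{Step 1: Structure of $\rho$.} Apply Lemma \ref{le:coupling} with $E$ the whole space. Then $\rho_N$ is the law of $\vec\phi+\theta_N$, where $\theta_N=\vec\Upsilon_N-\fZ_N$ and $\E\|\vec\Upsilon_N\|^2_{\cH^\alpha}\le C$. The triples $(\vec\phi,\fZ_N,\vec\Upsilon_N)$ are tight in $\cH^s\times\cH^{\alpha/2}\times\cH^{\alpha/2}$, so $(\rho_N)$ is tight.

Given a limit point $\rho$, pass to a subsequence along which $\rho_N\to\rho$ and the triples converge in law to $(\vec\phi,\fZ,\vec\Upsilon)$. By Fatou's lemma, $\vec\Upsilon\in\cH^\alpha$ almost surely. Thus $\rho$ is the law of $\vec\phi+\theta$, where $\vec\phi$ has law $\vec\mu$ and $\theta=\vec\Upsilon-\fZ$ is almost surely admissible.

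\noindent$\bullet$ \textbf{Step 2: The limit is global.} Let $\Xi_N=(A_{l,N})_{l\le3}$, and let $\Xi$ be its limit. These are measurable functions of $\vec\phi$, with values in a separable subspace of the spaces in Proposition \ref{pr:coeff}. The law of $\vec\phi$ does not depend on $N$, and $\Xi_N\to\Xi$ in probability. By Lusin's theorem, $(\Xi_N,\theta_N)$ therefore converges in law to $(\Xi,\theta)$ along the subsequence.

The solution $w_N$ of \eqref{eq:wN} is determined by $(\Xi_N,\theta_N)$, and
\[
w_N=\big(v_N-S(t)(\Pi_N\vec\phi+\theta_N)\big)+S(t)\theta_N-Z_N .
\]
By Lemma \ref{le:global}, $\|w_N\|_{L^4([0,T]\times\T^2)}$ is bounded in probability. By Skorokhod's theorem we may assume that $(\Xi_N,\theta_N)$ converges almost surely. Remark \ref{rm:cubic} and Fatou's lemma then give
\[
\|w\|_{L^4([0,\min(T_*,T))\times\T^2)}\le\liminf_N\|w_N\|_{L^4([0,T]\times\T^2)}<\infty\qquad\text{almost surely}.
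\]
By Proposition \ref{pr:cubic}, $T_*\ge T$ almost surely. This is a statement about the law of $(\Xi,\theta)$, and $T$ is arbitrary. Hence $T_*=\infty$ for almost every $(\vec\phi,\theta)$.

\noindent$\bullet$ \textbf{Step 3: Convergence.} We return to a general $V$. Proposition \ref{pr:conv} requires no independence between $\vec\phi$ and $\theta$. It shows that, almost surely, the solutions of \eqref{eq:uN} and \eqref{eq:vN} with data $\Pi_N(\vec\phi+\theta)$ converge to $z+Z+w$ on every $[0,T]$, along the full sequence. The set of data for which the two sequences have a common limit is Borel, so it has full $\rho$-measure. Negative times follow from the invariance of $\rho$ under $(\psi,\psi')\mapsto(\psi,-\psi')$.

\noindent$\bullet$ \textbf{Step 4: The case $\alpha>\frac34$.} Now $5\alpha-3>\alpha$, so the drift defining $\fZ_N$ has bounded energy. Identity \eqref{eq:J} with $\Theta=0$ gives $\mathcal J(-\fZ_N)\ge\mathcal J(0)-C=-C$. For the optimal drift of $\rho_N$ it gives $-\log\mathcal Z_N\ge\mathcal J(-\fZ_N)-C$. Hence $\mathcal Z_N\lesssim1$. Moreover, $R_N$ converges in $L^2(\vec\mu)$ to some $R$, because $(\omega^{-2})^{*4}(0)<\infty$. By Fatou's lemma, $\rho\ge c\,e^{-R}\vec\mu$, and so $\vec\mu\ll\rho$. \qed

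\begin{proof}[End of the proof of Theorem \ref{thm:gauss}]
Let $\lambda>0$ and $\alpha>\frac34$. By Step 4, for every Borel set $E$ and every $K>0$,
\[
\vec\mu(E)\le\vec\mu\{R_N>K\}+\mathcal Z_Ne^K\rho_N(E)\lesssim K^{-2}+e^K\rho_N(E).
\]
Thus Lemma \ref{le:global} also holds with $\vec\mu$ in place of $\rho_N$. The argument of Step 2, with $\theta_N=\theta=0$, gives $T_*=\infty$ almost surely.
\end{proof}

\appendix

\section{Proof of the dispersive estimate}\label{app:disp}

We prove Lemma \ref{le:disp}. We may assume that $L$ is large and that $\nu:=L^\alpha|t|\ge1$, since otherwise the trivial bound $L^{2-\alpha}$ suffices.

Replace $\one_{|\xi|\le N}$ by a radial step function that is smooth at scale $L^\beta$. This changes $O(L^{1+\beta})$ terms of size $O(L^{-\alpha})$. The error is $O(L^{2-2\alpha})$, which is acceptable for $|t|\le T$. The new symbol, including the factor $e^{it\omega}$, has derivatives of order $j$ of size $O(L^{-\alpha-j\beta})$. Its inverse Fourier transform on $\R^2$ is therefore $O(L^{2-\alpha}(L^\beta|x|)^{-j})$ for every $j$. By Poisson summation, it suffices to bound this transform for $|x|\le1$.

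In polar coordinates, the transform equals
\[
L^{2-\alpha}\int_{1/2}^2a(r)e^{\pm i\nu\varphi(r)}J_0(L|x|r)\,dr,\qquad\varphi(r)=(L^{-2\alpha}+r^{2\alpha})^{1/2}.
\]
Here $a$ is bounded and has bounded variation, and $\varphi'\sim-\varphi''\sim1$. If $L|x|\le c\nu$, write $J_0(y)$ as the average of $e^{iy\cos\vartheta}$ over $\vartheta$. Van der Corput's first derivative test then bounds the integral by $C\nu^{-1}$. Otherwise write $J_0(y)=\sum_\pm e^{\pm iy}a_\pm(y)$, with $|a_\pm^{(j)}(y)|\lesssim y^{-1/2-j}$. The second derivative test then gives $C(L|x|)^{-1/2}\nu^{-1/2}\lesssim\nu^{-1}$. \qed

\section{Proof of the counting estimate}\label{app:count}

We prove Lemma \ref{le:count}. Fix $(\tau,k)$, two signs, and dyadic numbers $M\le K$. Let $\mathcal E$ be the set of $n\in\Z^2$ with
\[
\jb n\sim M,\qquad\jb{k-n}\sim K,\qquad|\pm\omega_n\pm\omega_{k-n}-\tau|\le1 .
\]
It is empty unless $K^\alpha\gtrsim\omega_k+|\tau|$. Call the configuration \emph{exceptional} if the signs are opposite and $M\gg\jb k$. We claim that
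\begin{equation}\label{eq:E}
\#\mathcal E\lesssim
\begin{cases}
M^2\jb{|k|M^{-\beta}}^{-1}&\text{in the exceptional case},\\
M^{2-\alpha}\log2M&\text{otherwise}.
\end{cases}
\end{equation}

We may assume that $M$ is large. Let $h(\xi)=|\xi|^\alpha$ and $\Omega(\xi)=h(\xi)\pm h(k-\xi)$. We have $|\omega_n-h(\xi)|\lesssim1$ when $|\xi-n|\le1$. So $\#\mathcal E$ is bounded by the area of a set on which $|\xi|\sim M$, $|k-\xi|\sim K$, and $\Omega$ lies in an interval of bounded length. On a disc of radius $r$ where $|\nabla\Omega|\sim\gamma$ and $|\nabla^2\Omega|\ll\gamma/r$, a fixed directional derivative of $\Omega$ is $\gtrsim\gamma$. Such a disc thus contributes an area $O(r/\gamma)$.

The map $\nabla h$ is an odd diffeomorphism of $\R^2\setminus\{0\}$, homogeneous of degree $-\beta$. This leaves three cases.
\begin{itemize}
\item If $K\gg M$, then $|\nabla\Omega|\sim M^{-\beta}$ and $|\nabla^2\Omega|\lesssim M^{-1-\beta}$. Using $O(1)$ discs of radius $cM$, the area is $O(M^{1+\beta})=O(M^{2-\alpha})$.
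\item If $K\sim M$ and the signs agree, then $|\nabla\Omega|\sim M^{-1-\beta}|2\xi-k|$ and $|\nabla^2\Omega|\lesssim M^{-1-\beta}$. Each of the $O(\log M)$ dyadic annuli around $k/2$ contributes $O(M^{1+\beta})$, and the unit disc contributes $O(1)$.
\item If $K\sim M$ and the signs are opposite, then $|\nabla\Omega|\sim M^{-1-\beta}|k|$ and $|\nabla^2\Omega|\lesssim M^{-2-\beta}|k|$. The area is $O(\min(M^2,M^{2+\beta}/|k|))$.
\end{itemize}
This proves \eqref{eq:E}. In the exceptional case, $\mathcal E\neq\emptyset$ also forces $\jb\tau\lesssim\jb{|k|M^{-\beta}}\lesssim\omega_k$.

For $\fs*\fs^R$ we have $K\gtrsim R$, so we may insert the factor $(K/R)^{\alpha\delta}$. Then $R^{\alpha\delta}[\fs*\fs^R](\tau,k)$ is bounded by a constant times
\[
\sum_MM^{-\kappa}\log2M\sum_{K^\alpha\gtrsim\omega_k+|\tau|}K^{-\alpha(2-\delta)}+\one_{|\tau|\lesssim\omega_k}\jb k^{-1}\sum_{M\gg\jb k}M^{3-5\alpha+\alpha\delta}.
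\]
Since $3-5\alpha<0$ and $2-5\alpha<-2\alpha$, this is $O((\omega_k+|\tau|)^{-2+\delta})$.

For $\fs*\mathfrak t$, each point has weight $O(M^{-2\alpha}K^{-\alpha})$. The non-exceptional terms sum to $O(\omega_k^{-1})$, and the exceptional terms to $O(\jb\tau^{-1}\sum_MM^{-\kappa})$. \qed

\section{Divergence of the second order term}\label{app:threshold}

\begin{prop}\label{pr:threshold}
Let $\alpha\in(\frac12,\frac23]$ and $t\in(0,1]$. Let $v_N$ solve \eqref{eq:vN} with $c_1=0$ and Gaussian data $\Pi_N\vec\phi$. Then the $L^2(\Omega)$ norm of the coefficient of $\lambda^2$ in the Taylor expansion of $\widehat{v_N}(t,0)$ at $\lambda=0$ tends to infinity with $N$.
\end{prop}

\begin{proof}
The coefficient of $\lambda^2$ in $v_N$ is $3\Pi_N\cI(W_2\,\Pi_N\cI W_3)$. By \eqref{eq:prod}, its component in the first chaos is $18\,\cI U_{3,2}$. Put $\zeta(t)=\widehat z(t,0)$ and
\[
\Sigma_N(t)=\int_{\T^2}C_N(t,x)^3\,dx=\mathrm{const}\int e^{it\tau}\fs_N^{*3}(d\tau,0).
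\]
Each dyadic scale $1\ll L\ll N$ contributes $\gtrsim L^{4-6\alpha}\ge1$ to $\Sigma_N(0)$, so $\Sigma_N(0)\to\infty$. Since $G_NC_N^2=-\frac13\partial_tC_N^3$, integration by parts gives
\[
3\,\widehat{U_{3,2}}(t,0)=\Sigma_N(0)\zeta(t)-\Sigma_N(t)\zeta(0)-\int_0^t\Sigma_N(t')\zeta'(t-t')\,dt' .
\]
After applying $\cI$, the first term has norm comparable to $\Sigma_N(0)$. The other two become integrals of $\Sigma_N$ against smooth functions on $[0,t]$, so their norms are $\lesssim\int\jb\tau^{-1}\fs_N^{*3}(d\tau,0)$.

If $n_1+n_2+n_3=0$ and $|n_1|\ge|n_2|\ge|n_3|$, concavity gives $|n_1|^\alpha-|n_2|^\alpha\le\alpha|n_3|^\alpha$. Hence $\big|\pm|n_1|^\alpha\pm|n_2|^\alpha\pm|n_3|^\alpha\big|\ge\beta|n_3|^\alpha$ for all choices of signs. It follows that $\fs^{*3}([-K,K]\times\{0\})\lesssim_K\sum_n\omega_n^{-4}<\infty$ for every $K$. Therefore $\int\jb\tau^{-1}\fs_N^{*3}(d\tau,0)=o(\Sigma_N(0))$, which proves the proposition.
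\end{proof}

\end{document}
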